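\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\rmax}{\widetilde{\max}}
\newcommand{\EnK}{E_{\textup{nK}}}
\newcommand{\HBC}{H^{1,1}_{\textup{BC}}}

\begin{document}

\title[Maximal rank and Grauert's criterion]
{Abelian groups of maximal rank on compact K\"ahler spaces via Grauert's contraction criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler klt threefold which is not rationally connected and on which $\mathbb{Z}^2$ acts with positive entropy. For $\mathbb{Q}$-factorial $X$, Zhong constructed an equivariant log minimal model program leading from $X$ to a $Q$-complex torus. We give a short proof of his theorem, in which the whole program is replaced by one application of Grauert's contraction criterion. The same proof works in every dimension $n\ge 3$.
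\end{abstract}

\maketitle

\section{Introduction}

All spaces in this note are complex analytic. Let $X$ be a normal compact K\"ahler space with rational singularities. An automorphism $g$ of $X$ has \emph{positive entropy} if the spectral radius of $g^*$ on the Bott--Chern space $\HBC(X)$ exceeds $1$. A group of automorphisms has positive entropy if all of its elements other than the identity do. By a theorem of Dinh and Sibony \cite{DS04}, a free abelian group of positive entropy has rank at most $\dim X-1$. They asked about the case of equality.

\begin{problem}[{\cite{DS04}, \cite[Problem 1.5]{Din12}}]
Which compact K\"ahler manifolds of dimension $n\ge 3$ carry an action of $\mathbb{Z}^{n-1}$ of positive entropy?
\end{problem}

The basic examples come from \emph{$Q$-complex tori}, that is, normal spaces which have a finite cover by a complex torus, \'etale in codimension one. Zhang \cite{Zha16} proved that a projective example is either rationally connected or equivariantly birational to such a space. Zhong treated K\"ahler threefolds, first with terminal singularities \cite{Zho22a} and then with klt singularities \cite[Theorem 1.2]{Zho22b}. All three papers run a minimal model program. Our purpose is to show that the torus quotient can be constructed directly. We work in the following setting.

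\medskip
\noindent\textbf{\hypertarget{Hyp}{Hypothesis}:} $X$ is a normal compact K\"ahler space of dimension $n\ge 3$ with rational singularities, and $G\cong\mathbb{Z}^{n-1}$ is a subgroup of $\Aut(X)$ of positive entropy.
\medskip

A subvariety or a cohomology class is \emph{$G$-periodic} if some finite-index subgroup of $G$ preserves it.

\begin{theorem}\label{thm-main}
Let $(X,G)$ satisfy \hyperlink{Hyp}{Hypothesis}, and assume that $X$ is not rationally connected.
\begin{enumerate}
\item There are a $Q$-complex torus $Z$ with a holomorphic $G$-action and a $G$-equivariant bimeromorphic holomorphic map $X\to Z$.
\item One has $Z\cong T/H$ for a complex $n$-torus $T$ and a finite group $H$ whose action is free away from finitely many points. A finite-index subgroup of $G$ acts on $T$ in such a way that $T\to Z$ is equivariant.
\item Every $G$-periodic proper subvariety of $Z$ has dimension zero.
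\end{enumerate}
\end{theorem}

Since klt singularities are rational, the case $n=3$ contains all of \cite[Theorem 1.2]{Zho22b}; the $\mathbb{Q}$-factoriality and the boundary divisor in that statement play no role. For $n\ge4$, Theorem \ref{thm-main} answers Question 1.3 in the arXiv version of \cite{Zho22a}. When $n\ge 4$ and $X$ is not projective, and only then, we rely on Ou's preprint \cite{Ou25}.

Here is the idea. On a resolution of $X$, the sum $\xi$ of the nef eigenclasses of Dinh and Sibony is big, so it controls the growth of every nef class under $G$. This forces $\xi$ to restrict to \emph{zero} on every smooth $G$-periodic divisor (Proposition \ref{pro-vanishing}). After blowing up, $\xi$ is the sum of a K\"ahler class and an effective divisor $E$ lying over periodic divisors. Hence $-E$ is ample on $E$, and Grauert's criterion contracts $E$ to finitely many points. The resulting space is $Z$.

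\begin{remark}[Comparison with earlier proofs]
\leavevmode
\begin{enumerate}
\item The proof in \cite{Zho22b} uses the cone and contraction theorems, the existence and termination of flips, and the transcendental base point free theorem for K\"ahler threefolds. It also uses abundance for numerically trivial pairs, the Collins--Tosatti theorem on null loci, and Zhang's result on equivariant fibrations \cite[Lemma 2.10]{Zha09}. We invoke none of these, nor the recent higher-dimensional K\"ahler minimal model theory of \cite{HX26}. What takes their place is Grauert's criterion of 1962.
\item We keep two general theorems which \cite{Zho22b} also quotes, and use them for the same purposes. They are the pseudo-effectivity of the canonical class of a non-uniruled manifold, and the characterization of torus quotients by Chern classes (Theorems \ref{thm-uniruled}(2) and \ref{thm-torus}).
\item The use of $\xi$, the identity $\xi^d\cdot\alpha=0$ for periodic classes $\alpha$, and the plan of concluding by Chern classes and lifting $G$ to the torus come from Zhang \cite{Zha13}, \cite{Zha16}; see also \cite{HTZ18} on periodic subvarieties. The triviality of $\xi$ on periodic subvarieties appears in \cite[proof of Claim 3.3]{Zho22b}, where it is deduced from the outcome of the minimal model program. Our observation is that it holds from the start and makes the program unnecessary. The contraction is modelled on the well-known contraction of the periodic curves of a surface automorphism (see e.g.\ \cite{CD20}).
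\end{enumerate}
\end{remark}

\section{Preliminaries}

We refer to \cite{KM98} for singularities, to \cite{HP16} for K\"ahler spaces, and to \cite{Dem12} for currents. Braces denote cohomology classes, and $[E]$ is the current of integration along $E$. Three elementary facts will be used repeatedly.

\begin{itemize}
\item On a compact K\"ahler manifold $(M,\omega)$, a non-zero nef class $\gamma$ contains a non-zero closed positive current, so $\gamma\cdot\{\omega\}^{\dim M-1}>0$. In particular, this degree dominates a norm on the nef cone.
\item A bimeromorphic morphism $p\colon A\to A'$ of normal compact spaces has connected fibres and satisfies $p_*\mathcal{O}_A=\mathcal{O}_{A'}$. So a holomorphic map which is constant on the fibres of $p$ factors holomorphically through $p$.
\item The regularized maximum $\rmax(u_1,u_2)$ of two smooth functions is smooth, and equals $\max(u_1,u_2)$ where $|u_1-u_2|\ge1$. If $\theta+dd^cu_1$ and $\theta+dd^cu_2$ are semipositive (resp.\ positive definite), then so is $\theta+dd^c\,\rmax(u_1,u_2)$; see \cite[I.5.18]{Dem12}.
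\end{itemize}

We first state the general results that we quote. None of them involves a group of positive entropy.

\begin{theorem}[{Grauert \cite[\S3, Satz 8]{Gra62}}]\label{thm-grauert}
Let $A$ be an effective divisor on a compact complex manifold $Y$. Assume that $\mathcal{O}_Y(-A)$ is ample on $A$, or equivalently on each irreducible component of $\Supp A$. Then there is a bimeromorphic morphism from $Y$ onto a normal compact space which collapses each connected component of $\Supp A$ to a point and is an isomorphism elsewhere.
\end{theorem}

\begin{theorem}\label{thm-uniruled}
Let $M$ be a compact K\"ahler manifold.
\begin{enumerate}
\item There is an almost holomorphic fibration of $M$, the rational quotient, whose general fibre is rationally connected and whose very general fibre contains every rational curve meeting it \textup{(\cite{Cam92}, \cite{Cam04})}.
\item If $M$ is not uniruled, then $c_1(K_M)$ contains a closed positive current \textup{(\cite{Bru06} for threefolds, \cite{BDPP13} for projective manifolds, \cite{Ou25} in general)}.
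\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-torus}
Let $Z$ be a compact space of dimension $n\ge3$ with canonical singularities and $K_Z\sim_{\mathbb{Q}}0$. Let $h\colon M\to Z$ be a resolution which is an isomorphism over the complement of a finite set. If $c_2(M)\cdot(h^*\zeta)^{n-2}=0$ for some K\"ahler class $\zeta$ on $Z$, then $Z$ is the quotient of a complex torus by a finite group acting freely in codimension two.
\end{theorem}

For $n=3$ this is contained in \cite[Corollary 1.2]{GK20}. For general $n$ it is \cite[Theorem A]{CGG22}, since by \cite[Proposition 5.3]{GK20} the intersection number is the same for all such resolutions.

\begin{lemma}[{\cite[Lemma 3.3]{HP16}}]\label{lem-descent}
Let $p\colon A\to A'$ be a bimeromorphic morphism of normal compact spaces which have rational singularities and are bimeromorphic to K\"ahler manifolds. Then $p^*\colon\HBC(A')\to\HBC(A)$ is injective, and its image consists of the classes of degree zero on all curves contracted by $p$.
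\end{lemma}

\begin{notation}\label{not-xi}
Let $(X,G)$ satisfy \hyperlink{Hyp}{Hypothesis}. Fix a $G$-equivariant projective resolution $\pi\colon M\to X$ (see \cite{Wlo09}) and a K\"ahler form $\omega$ on $M$. As $\pi^*$ is injective, $G$ has positive entropy on $M$. By \cite[Section 4, in particular Theorems 4.3 and 4.7]{DS04}, there are nef classes $\xi_1,\dots,\xi_n$ on $M$ and characters $\chi_i\colon G\to\mathbb{R}_{>0}$ such that
\[
g^*\xi_i=\chi_i(g)\,\xi_i,\qquad \xi_1\cdots\xi_n>0,
\]
and $(\log\chi_1,\dots,\log\chi_n)$ maps $G$ isomorphically onto a full lattice in the hyperplane $\Pi=\{x\in\mathbb{R}^n:\sum x_i=0\}$.

Put $\xi=\xi_1+\dots+\xi_n$. This class is nef with $\xi^n>0$. Hence it is big, i.e., it contains a K\"ahler current \cite[Theorem 0.5]{DP04}. Let $B=\EnK(\xi)$ be its \emph{non-K\"ahler locus}, the set of points at which every K\"ahler current in $\xi$ has positive Lelong number. By \cite[Theorem 3.17]{Bou04}, some K\"ahler current $\Theta\in\xi$ has analytic singularities exactly along $B$. In particular, $B$ is a proper analytic subset of $M$, possibly empty. Put $U=M\setminus B$.
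\end{notation}

The next proposition is the key to the proof. What matters is that the nef class $\beta$ is arbitrary; for $\beta=\xi$, compare \cite[Lemma 3.7]{Zha16}.

\begin{proposition}\label{pro-vanishing}
Let $1\le d\le n-1$, and let $\alpha\in H^{n-d,n-d}(M,\mathbb{R})$ be $G$-periodic. Then $\xi\cdot\beta^{d-1}\cdot\alpha=0$ for every nef class $\beta$ on $M$.
\end{proposition}

\begin{proof}
Put $\lambda(g)=\max_j\chi_j(g)$. The constants $C_k$ below do not depend on $g\in G$. Since $\xi$ is big, $C_1\xi-\beta$ is pseudo-effective for some $C_1>0$. As $g^*\beta$ is nef, we get
\[
\|g^*\beta\|\le C_2\,g^*\beta\cdot\{\omega\}^{n-1}\le C_1C_2\,g^*\xi\cdot\{\omega\}^{n-1}\le C_3\,\lambda(g).
\]
Let $G_0$ be the stabilizer of $\alpha$, and fix $i$. Automorphisms preserve intersection numbers, so for $g\in G_0$ we have
\begin{equation}\label{eq-estimate}
|\xi_i\cdot\beta^{d-1}\cdot\alpha|=\chi_i(g)\,|\xi_i\cdot(g^*\beta)^{d-1}\cdot\alpha|\le C_4\,\chi_i(g)\,\lambda(g)^{d-1}.
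\end{equation}
The inequality $x_i+(d-1)\max_jx_j<0$ defines an open cone in $\Pi$. Because $d<n$, this cone contains the point with $x_i=1-n$ and all other coordinates equal to $1$. It therefore meets the image of $G_0$, which is a full lattice. Thus $\chi_i(g)\lambda(g)^{d-1}<1$ for some $g\in G_0$. Applying \eqref{eq-estimate} to $g^k$ and letting $k\to\infty$ gives $\xi_i\cdot\beta^{d-1}\cdot\alpha=0$. Now sum over $i$.
\end{proof}

Next we set up the usual analytic form of Kodaira's lemma.

\begin{lemma}\label{lem-kodaira}
The set $B$ is $G$-invariant. There are modifications $\tau\colon M'\to M$ and $\sigma\colon Y\to M$ by compact K\"ahler manifolds, both isomorphisms over $U$, such that:
\begin{enumerate}
\item $\tau$ is $G$-equivariant, $\sigma$ factors through $\tau$, and both $\tau^{-1}(B)$ and $\sigma^{-1}(B)$ are simple normal crossing divisors;
\item $\sigma^*\xi=\{\kappa\}+\{E\}$ for a K\"ahler form $\kappa$ and an effective $\mathbb{Q}$-divisor $E$ with support $\sigma^{-1}(B)$.
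\end{enumerate}
\end{lemma}

\begin{proof}
Adding a nef class to a big class does not enlarge its non-K\"ahler locus, since a nef class has smooth representatives $\ge-\varepsilon\omega$ for every $\varepsilon>0$. For $g\in G$, the class $g^*\xi-(\min_i\chi_i(g))\,\xi$ is nef. Hence $g^{-1}(B)=\EnK(g^*\xi)\subseteq B$ for all $g$, and $B$ is invariant.

Let $\tau$ be the functorial principalization of the ideal of $B$ (see \cite{Wlo09}). Obtain $\sigma$ by further principalizing the ideal which defines the singularities of $\Theta$. All centres are smooth and lie over $B$. If $\Theta\ge\varepsilon\omega$, then the divisorial part $E'$ of $\sigma^*\Theta$ has support $\sigma^{-1}(B)$, and $\sigma^*\xi-\{E'\}-\varepsilon\sigma^*\{\omega\}$ is nef. Also, $\sigma^*\{\omega\}-\{E''\}$ is K\"ahler for some effective $\sigma$-exceptional $\mathbb{Q}$-divisor $E''$. So $\sigma^*\xi-\{E'+\varepsilon E''\}$ is K\"ahler. As the K\"ahler cone is open, we may take for $E$ a rational approximation of $E'+\varepsilon E''$ with the same support.
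\end{proof}

We identify $U$ with $Y\setminus\Supp E$. By the $dd^c$-lemma, for every smooth form $\vartheta\in\sigma^*\xi$ we can write $\kappa+[E]=\vartheta+dd^c\psi$. Thus
\begin{equation}\label{eq-potential}
\kappa=\vartheta+dd^c\psi\ \text{ on }U,\qquad \psi\in\mathcal{C}^\infty(U),\qquad \psi\to-\infty\ \text{ along }\Supp E.
\end{equation}

The last lemma of this section will be applied to subvarieties, to fibres of the rational quotient, to the canonical class and to holomorphic $1$-forms.

\begin{lemma}\label{lem-support}
Let $S$ be a closed positive current on $M$ of bidimension $(d,d)$, where $1\le d\le n-1$. If the class $\{S\}$ is $G$-periodic, then $S$ is supported in $B$. In particular, $B$ contains every irreducible $G$-periodic proper subvariety of positive dimension.
\end{lemma}

\begin{proof}
Choose a smooth form $\theta\in\xi$, and take $\psi$ as in \eqref{eq-potential} for $\vartheta=\sigma^*\theta$. Fix a compact set $K\subset U$ and $\varepsilon>0$. Since $\xi$ is nef, $\theta+\varepsilon\omega+dd^cu\ge0$ for some smooth function $u$ on $M$. Subtracting a constant, we may assume $u<\psi-1$ on $K$. Then $v=\rmax(\psi,u)$ equals $\psi$ near $K$ and $u$ near $B$, so it is smooth on $M$. The form $\theta+\varepsilon\omega+dd^cv$ is semipositive on $M$ and is $\ge\kappa$ on $K$. By Proposition \ref{pro-vanishing},
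\[
\int_KS\wedge\kappa\wedge\omega^{d-1}\le\{S\}\cdot(\xi+\varepsilon\{\omega\})\cdot\{\omega\}^{d-1}=\varepsilon\,\{S\}\cdot\{\omega\}^d.
\]
Letting $\varepsilon\to0$, we see that $S$ has no mass on $K$.
\end{proof}

\section{Contraction of the non-K\"ahler locus, Proof of Theorem \ref{thm-main}}

We keep Notation \ref{not-xi} and the notation of Lemma \ref{lem-kodaira}. The first proposition constructs $Z$. It holds whether or not $X$ is rationally connected.

\begin{proposition}\label{pro-contraction}
There is a $G$-equivariant bimeromorphic morphism $h\colon M\to Z$ onto a normal compact space which collapses each connected component of $B$ to a point and is an isomorphism on $U$. It factors through a $G$-equivariant morphism $X\to Z$. Every $G$-periodic proper subvariety of $Z$ has dimension zero.
\end{proposition}

\begin{proof}
The classes $\tau^*\xi_i$ have the properties listed in Notation \ref{not-xi}, so Proposition \ref{pro-vanishing} also holds on $M'$. Each irreducible component $F$ of $\tau^{-1}(B)$ is smooth and $G$-periodic. Taking $\alpha=\{F\}$ and $\beta$ a K\"ahler class, we find that the nef class $(\tau^*\xi)|_F$ has degree zero. Hence it vanishes. Each irreducible component $E_j$ of $E$ maps into some such $F$, so
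\begin{equation}\label{eq-trivial}
(\sigma^*\xi)|_{E_j}=0,\qquad\text{that is,}\qquad -\{E\}|_{E_j}=\{\kappa\}|_{E_j}.
\end{equation}
By Kodaira's embedding theorem, $-E$ is ample on each $E_j$. Theorem \ref{thm-grauert}, applied to an integral multiple of $E$, gives a morphism $f\colon Y\to Z$ collapsing the connected components of $\sigma^{-1}(B)$.

The fibres of $\sigma$ are connected, so $f$ is constant on them, and $f=h\circ\sigma$ for a morphism $h$. The fibres of $h$ are the points of $U$ and the connected components of $B$. They are permuted by $G$, so the action of $G$ descends holomorphically to $Z$.

The union of the positive-dimensional fibres of $\pi$ is a $G$-invariant proper analytic subset of $M$ without isolated points. By Lemma \ref{lem-support} it lies in $B$. Hence $h$ is constant on the fibres of $\pi$, which are connected, and $h$ factors through $X$.

Finally, an irreducible $G$-periodic proper subvariety of $Z$ of positive dimension would not lie in the finite set $h(B)$. Its strict transform in $M$ would contradict Lemma \ref{lem-support}.
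\end{proof}

From now on we also regard $U$ as the complement of the finite set $h(B)$ in $Z$.

\begin{proposition}\label{pro-end}
Assume that $X$ is not rationally connected. Then $Z$ has canonical singularities, $K_Z\sim_{\mathbb{Q}}0$, and $\xi=h^*\zeta$ for a K\"ahler class $\zeta$ on $Z$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{$M$ is not uniruled.}
Suppose that it is. As $M$ is not rationally connected, the general fibres of its rational quotient have dimension between $1$ and $n-1$. They form a smooth proper family over a connected base, so they all have the same cohomology class. For very general $x\in M$, the fibre $F_x$ through $x$ is the set of points joined to $x$ by a chain of rational curves. Hence, for $g\in G$ and very general $x$, we have $g(F_x)=F_{g(x)}$. The class of a general fibre is therefore $G$-invariant. By Lemma \ref{lem-support}, all general fibres lie in $B$, which is absurd.

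\smallskip
\noindent\textbf{Step 2.} \emph{$Z$ has canonical singularities and $K_Z\sim_{\mathbb{Q}}0$.}
By Theorem \ref{thm-uniruled}(2), the $G$-invariant class $c_1(K_M)$ contains a closed positive current. This current is supported in $B$ by Lemma \ref{lem-support}. By the support theorem \cite[III.2.C]{Dem12}, it equals $\sum a_j[B_j]$, where $a_j\ge0$ and the $B_j$ are the divisorial components of $B$. The conditions $\sum a_j\{B_j\}=c_1(K_M)$ and $a_j\ge0$ thus define a non-empty rational polyhedron, and we may choose the $a_j$ rational. So there are an integer $m>0$ and an effective divisor $N$ supported in $B$ such that
\[
L:=\mathcal{O}_M(mK_M-N)\in\Pic^0(M).
\]

Let $G_0\subseteq G$ be the finite-index subgroup preserving every $B_j$. Then $L$ belongs to the compact Lie group $\Pic^0(M)^{G_0}$, whose Lie algebra is the complex conjugate of $H^0(M,\Omega_M^1)^{G_0}$. If $\eta$ is a $G_0$-invariant holomorphic $1$-form, then $\sqrt{-1}\,\eta\wedge\bar\eta$ is closed, semipositive and $G_0$-invariant. It vanishes on $U$ by Lemma \ref{lem-support}, so $\eta=0$. Hence $\Pic^0(M)^{G_0}$ is finite and $L$ is torsion.

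After multiplying $m$ and $N$ by the order of $L$, we obtain $s\in H^0(M,mK_M)$ with divisor $N$. This section has no zeros on $U$, so it trivializes the reflexive sheaf $\omega_Z^{[m]}$. Thus $K_Z\sim_{\mathbb{Q}}0$, and the discrepancy divisor of the resolution $h$ is $\frac1mN\ge0$.

\smallskip
\noindent\textbf{Step 3.} \emph{$\xi$ descends to a K\"ahler class.}
Canonical singularities are rational (cf.\ \cite[Theorem 5.22]{KM98}). By \eqref{eq-trivial} and Lemma \ref{lem-descent}, we have $\sigma^*\xi=\sigma^*h^*\zeta$ for some $\zeta\in\HBC(Z)$, and so $\xi=h^*\zeta$. Represent $\zeta$ by a form $\theta_Z$ with smooth local potentials. By \eqref{eq-potential}, there is a smooth function $\psi$ on $U$, tending to $-\infty$ at each point of $Z\setminus U$, such that $\theta_Z+dd^c\psi$ is a K\"ahler form on $U$.

Let $p\in Z\setminus U$. Embed a small neighbourhood of $p$ as a closed analytic subset of a ball $\{|z|<2\}\subset\mathbb{C}^k$ with $p=0$, and write $\theta_Z=dd^c\rho$ there. On $\{|z|<1\}$, replace $\psi$ by
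\[
\rmax\bigl(\psi,\ |z|^2-\rho-C\bigr).
\]
For a large constant $C$, this function agrees with $\psi$ near $\{|z|=1\}$. It agrees with $|z|^2-\rho-C$ near $p$. Doing this in disjoint neighbourhoods of the finitely many points $p$, we get a smooth function $\widetilde\psi$ on $Z$. The form $\theta_Z+dd^c\widetilde\psi$ is positive definite on $U$ and equals $dd^c|z|^2$ near each $p$. It is therefore a K\"ahler form in the class $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{pro-contraction} gives the equivariant bimeromorphic morphism $X\to Z$ and assertion (3). The class $c_2(M)$ is $G$-invariant and $n-2\ge1$, so Propositions \ref{pro-end} and \ref{pro-vanishing} give
\[
c_2(M)\cdot(h^*\zeta)^{n-2}=c_2(M)\cdot\xi^{n-2}=0.
\]
By Theorem \ref{thm-torus}, $Z\cong T/H$ for a torus $T=\mathbb{C}^n/\Lambda$ and a finite group $H\subset\Aut(T)$ acting freely in codimension two. This proves (1).

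It remains to prove (2), which is a standard covering argument. Dividing $T$ by the translations in $H$, we may assume that $H$ contains no non-trivial translation. By purity of the branch locus, $T\to Z$ is \'etale over the smooth open set $U$. So $H$ acts freely on the preimage of $U$, whose complement in $T$ is finite.

The preimage $\widetilde U\subseteq\mathbb{C}^n$ of $U$ has discrete complement, so it is the universal cover of $U$. Its deck group $\Gamma$ consists of the affine lifts of the elements of $H$, and the translations in $\Gamma$ form the finite-index subgroup $\Lambda$. A translation has finitely many conjugates in $\Gamma$. An element $\gamma$ with linear part $A\ne I$ has infinitely many, namely $z\mapsto\gamma(z)+(I-A)\ell$ for $\ell\in\Lambda$. Hence $\Lambda$ is a characteristic subgroup of $\Gamma$.

Each $g\in G$ preserves $U$, so it lifts to an automorphism of $\widetilde U$ which normalizes $\Gamma$, and therefore $\Lambda$. By Hartogs' theorem, the lift and its inverse extend to $\mathbb{C}^n$. Thus $g$ lifts to an automorphism of $T$. The group $\widetilde G$ of all these lifts fits into an exact sequence
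\[
1\longrightarrow H\longrightarrow\widetilde G\longrightarrow G\longrightarrow1.
\]
Since $G$ is abelian, each conjugacy class of $\widetilde G$ lies in a coset of $H$, so each centralizer has finite index. As $\widetilde G$ is finitely generated, its centre has finite index and is finitely generated too. A torsion-free finite-index subgroup of the centre meets $H$ trivially, so it maps isomorphically onto a finite-index subgroup of $G$. This is the action on $T$ required in (2).
\end{proof}

\end{document}
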